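# Two-Dimensional Extended Supergravity and Nonlinear Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two-dimensional dilaton supergravity with a generic potential for any number of supersymmetries. It is the gauge theory of a nonlinear super-Poincaré algebra with the standard torsion constraint. A nonzero potential has such a $(p,q)$ extension if and only if $p=q$ and its integral is bounded below. The action is obtained in closed form, to all orders in the fermions. We also gauge the R-symmetry, and deform the extended Jackiw–Teitelboim supergravities by an arbitrary function while keeping their supersymmetric vacua. For $N\le4$, every potential with a simple zero of anti-de Sitter type is realized to all orders around such a vacuum.

## 1. Introduction

Two-dimensional gravity is a gauge theory of a nonlinear algebra. Ikeda [1] showed this for $R^2$ gravity with torsion, generic dilaton gravity and $(1,1)$ dilaton supergravity. The framework is also known as the Poisson sigma model [2], and its general bosonic gravity model is known [3]. Here we extend the supergravity construction to any number of supersymmetries.

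The algebra of Ref. [1] reproduces ordinary supergravity because its field equations contain the standard torsion constraint. In light-cone components this is

$$
de=\omega e+\tfrac12\psi\cdot\psi,\qquad d\bar e=-\omega\bar e+\tfrac12\bar\psi\cdot\bar\psi . \tag{1.1}
$$

Without such a requirement, changes of the scalar variables produce supersymmetric extensions in abundance. The problem is to keep (1.1) while the potential stays arbitrary.

The $(1,1)$ case is well understood [1,4]. Ertl, Kummer and Strobl [5] found the general $N=1$ algebra. They noted that their method extends to any $N$, but it does not in general preserve (1.1). Bergamin and Kummer singled out the genuine supergravities in this class [6], and obtained the full $(2,2)$ theory [7], whose superspace form is due to Nelson and Park [8]. Ungauged $(2,2)$ models appear in Refs. [7,9]. Recent work on general potentials is also at $N=2$ [10]. For $N>2$, the explicit models known to us are Jackiw–Teitelboim (JT) theories, based on linear superalgebras [11], and theories with fixed potentials such as those from dimensional reduction [12].

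We solve the problem for all $N$, using the conserved mass in place of the dilaton as the independent variable. The Jacobi identity then becomes a triangular system of ordinary differential equations. It is also invariant under a shift of the dilaton by a function of the mass. In bosonic gravity this shift is one of the target-space maps of Ecker, Grumiller, Valcárcel and Vassilevich [13]. Its completion to a transformation preserving (1.1) is new.

Chapter 2 reduces the Jacobi identity to four equations, and chapter 3 solves them for any gauged R-symmetry. Chapter 4 gives the existence criterion, the explicit action and its uniqueness. Chapter 5 treats theories with a supersymmetric AdS$_2$ vacuum, and chapter 6 states what remains open.

## 2. Nonlinear Extended Super-Poincaré Algebra

This chapter defines the algebras and writes their Jacobi identity in a form independent of the number of supersymmetries.

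### 2.1 The Action

Each generator carries a scalar $\Phi_I$ and a one-form $h^I$. We grade all fields by form degree plus Grassmann parity. Thus zweibeins and dilatini are odd, and gravitini are even. Wedge signs and the factors of $i$ in fermion bilinears are omitted. The Lagrangian is

$$
L=d\Phi_I\,h^I+W(\Phi,h), \tag{2.1}
$$

where $W$ is quadratic in $h^I$ and its coefficients are the structure functions. Define

$$
(F,G)=\frac{\partial_rF}{\partial h^I}\frac{\partial_lG}{\partial\Phi_I}-\frac{\partial_rF}{\partial\Phi_I}\frac{\partial_lG}{\partial h^I}. \tag{2.2}
$$

This odd bracket is symmetric if both entries are even, and antisymmetric otherwise. It obeys

$$
(F,(G,H))=((F,G),H)+(-1)^{(F+1)(G+1)}(G,(F,H)).
$$

It is preserved by changes of the scalars with $d\Phi_Ih^I$ held fixed. The Jacobi identity of the algebra, which makes (2.1) gauge invariant [1,4], reads $(W,W)=0$ [14]. The field equations are $dF+(W,F)=0$.

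We use the following fields. A bar denotes the opposite chirality.

| generator | scalar | one-form | Lorentz weight of the scalar |
|---|---|---|---|
| boost | $\varphi$ | $\omega$ | $0$ |
| translations $P,\bar P$ | $\phi,\ \bar\phi$ | $e,\ \bar e$ | $1,\ -1$ |
| $Q_i$ ($i\le p$), $\bar Q_a$ ($a\le q$) | $\chi_i,\ \bar\chi_a$ | $\psi^i,\ \bar\psi^a$ | $\frac12,\ -\frac12$ |
| gauge group $G$ | $y_m$ | $A^m$ | $0$ |

Each one-form has the weight opposite to that of its scalar. The group $G$, which may be trivial, has structure constants $C^l_{mn}$ and acts on the fermions by antisymmetric matrices $\tau_m,\bar\tau_m$. Put

$$
\begin{gathered}
\gamma=\tfrac12\psi\cdot\psi,\qquad \bar\gamma=\tfrac12\bar\psi\cdot\bar\psi,\qquad E=\tfrac12(\chi\cdot\psi-\bar\chi\cdot\bar\psi),\\
\rho_m=\chi\tau_m\psi+\bar\chi\bar\tau_m\bar\psi,\qquad \Gamma=A^m\rho_m+\tfrac12C^l_{mn}y_lA^mA^n .
\end{gathered}\tag{2.3}
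$$

Below, "invariant" means invariant under the Lorentz group and $G$. We have $(\Gamma,\Gamma)=0$. If $F$ is invariant and contains no $A^m$, then $(\Gamma,F)=-\rho_m\,\partial F/\partial y_m$.

We call an algebra *torsion-free* if

$$
\begin{aligned}
W&=\phi(\omega e+\gamma)+\bar\phi(-\omega\bar e+\bar\gamma)+\omega E+\Gamma+\Xi,\\
\Xi&=Z-eV-\bar e\bar V-e\bar ef,
\end{aligned}\tag{2.4}
$$

with $\Xi$ invariant and independent of $\phi,\bar\phi,\omega,A^m$. Here $Z$ is quadratic in the gravitini, and $V,\bar V$ are linear in them. Then $\phi,\bar\phi$ are Lagrange multipliers for (1.1).

We call the algebra *strict* if, in addition, $Z$ has only $\psi\bar\psi$ terms. This means that $\{Q_i,Q_j\}=\delta_{ij}P$ and $\{\bar Q_a,\bar Q_b\}=\delta_{ab}\bar P$ are undeformed.

A prime denotes $\partial_\varphi$. The bosonic part of $f$ is the dilaton potential, and we write it as $w'$. The JT model has $w=\varphi^2$. All functions are smooth, except in section 5.3, where they are formal series.

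### 2.2 The Jacobi Identity

Set $\Sigma=\Gamma+Z$, and define three odd derivations:

$$
D=(\gamma,\cdot)=\psi^i\frac{\partial}{\partial\chi_i},\qquad
\bar D=(\bar\gamma,\cdot)=\bar\psi^a\frac{\partial}{\partial\bar\chi_a},\qquad
\delta=(\Sigma,\cdot)-E\partial_\varphi . \tag{2.5}
$$

Note that $DE=\gamma$ and $\bar DE=-\bar\gamma$. With $\Lambda=\omega E+\Sigma+\phi\gamma+\bar\phi\bar\gamma$, one finds

$$
\begin{aligned}
\tfrac12(W,W)={}&\tfrac12(\Lambda,\Lambda)+e(\Lambda,V+\phi\omega)+\bar e(\Lambda,\bar V-\bar\phi\omega)\\
&+e\bar e\,[(V+\phi\omega,\bar V-\bar\phi\omega)-(\Lambda,f)]\\
&+(V+\phi\omega+\bar ef)(\omega e+\gamma)+(\bar V-\bar\phi\omega-ef)(-\omega\bar e+\bar\gamma).
\end{aligned}\tag{2.6}
$$

The terms containing $\omega$ cancel by Lorentz invariance. Collecting powers of $\phi,\bar\phi,e,\bar e$, we see that the Jacobi identity is equivalent to

$$D\Sigma=\bar D\Sigma=0,\tag{2.7a}$$

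$$\tfrac12(\Sigma,\Sigma)-E\Sigma'+\gamma V+\bar\gamma\bar V=0,\tag{2.7b}$$

$$DV=-\bar D\bar V=\Sigma',\quad \bar DV=D\bar V=0,\quad \bar Df=V',\quad Df=\bar V',\tag{2.7c}$$

$$\delta V=f\bar\gamma,\qquad \delta\bar V=-f\gamma,\qquad \delta f=(V,\bar V).\tag{2.7d}$$

### 2.3 The Mass Function

Let $K(\varphi,y,\chi,\bar\chi)$ be invariant, with bosonic part $w$, and take

$$
V=\bar DK,\qquad \bar V=DK,\qquad f=K'. \tag{2.8}
$$

Then (2.7c) reduces to $\Sigma'=D\bar DK$. From (2.7a) we get

$$
D\delta+\delta D=-\gamma\partial_\varphi,\qquad \bar D\delta+\delta\bar D=\bar\gamma\partial_\varphi .
$$

Since $(K,K)=0$, we have $(DK,K)=(\bar DK,K)=0$. Applying $D$ to the second relation gives $(D\bar DK,K)=-(V,\bar V)$. Therefore

$$
\bar D\delta K=f\bar\gamma-\delta V,\quad D\delta K=-f\gamma-\delta\bar V,\quad (\delta K)'=\delta f-(V,\bar V). \tag{2.9}
$$

Thus $\delta K=0$ implies (2.7d), and *the Jacobi identity follows from four equations:*

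$$D\Sigma=\bar D\Sigma=0,\tag{2.10a}$$

$$\Sigma'=D\bar DK,\tag{2.10b}$$

$$(\Sigma,K)=K'E,\tag{2.10c}$$

$$\tfrac12(\Sigma,\Sigma)-E\Sigma'+\gamma\bar DK+\bar\gamma DK=0.\tag{2.10d}$$

Equations (2.8) and (2.10c) together say that $(W,K-\phi\bar\phi)=0$. The central element $K-\phi\bar\phi$ is the conserved mass.

## 3. Solution of the Jacobi Identity

In this chapter, one computation yields both a transformation among the solutions of (2.10) and a form of these equations that can be integrated.

### 3.1 Change of the Dilaton

Let $\alpha$ be a constant, and let $g$ be a function with derivative $\dot g$. Define

$$
t=\alpha\varphi+g(K),\quad \Delta=\alpha+\dot gK',\quad \lambda=\frac{\dot g}{\Delta},\quad B=\lambda\,DK\,\bar DK,\quad \tilde\Sigma=\Sigma-B. \tag{3.1}
$$

Where $\Delta$ is invertible, we use $t$ in place of $\varphi$. A subscript $t$ marks operations performed at fixed $t$. The chain rule gives

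$$
\partial_tF=F'/\Delta,\qquad D_tF=DF-\lambda\,DK\,F', \tag{3.2}
$$

and similarly for the other derivatives. In particular, $D_t\varphi=-\lambda DK$ and $D_tK=\alpha DK/\Delta$. We treat the four equations in turn.

First, $D_t(\lambda DK)=0$ and $DK\,DK=0$, so $D_tB=-\lambda\,DK\,D\bar DK$. This and its barred analogue give

$$
\begin{aligned}
D_t\tilde\Sigma&=D\Sigma-\lambda DK\,(\Sigma'-D\bar DK),\\
\bar D_t\tilde\Sigma&=\bar D\Sigma-\lambda\bar DK\,(\Sigma'-D\bar DK).
\end{aligned}\tag{3.3}
$$

Second, $D_t\Delta^{-1}=\partial_tD_t\varphi=-(\lambda DK)'/\Delta$. Hence $D_t(\bar DK/\Delta)=(D\bar DK-B')/\Delta$, and

$$
\partial_t\tilde\Sigma-D_t(\bar DK/\Delta)=(\Sigma'-D\bar DK)/\Delta. \tag{3.4}
$$

Third, $(B,K)=0$, so

$$
(\tilde\Sigma,K)_t=\frac{\alpha}{\Delta}(\Sigma,K),\qquad (\tilde\Sigma,\varphi)_t=-\lambda(\Sigma,K). \tag{3.5}
$$

Finally, assume (2.10a–c), so that (2.7d) holds. Using $\lambda K'+\alpha/\Delta=1$, we have

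$$
\begin{aligned}
\tfrac12(\tilde\Sigma,\tilde\Sigma)_t-\alpha E\partial_t\tilde\Sigma
&=\tfrac12(\tilde\Sigma,\tilde\Sigma)-E\tilde\Sigma'\\
&=\tfrac12(\Sigma,\Sigma)-E\Sigma'-\delta B+\tfrac12(B,B).
\end{aligned}
$$

Now $\lambda$ depends only on $K$ and $K'$, and $\delta K=0$. So $\delta\lambda=-\lambda^2\delta K'=\lambda^2(DK,\bar DK)$, and

$$
\begin{aligned}
\tfrac12(B,B)&=\lambda^2\,DK\,\bar DK\,(DK,\bar DK),\\
\delta B&=\lambda^2\,DK\,\bar DK\,(DK,\bar DK)-\lambda K'(\gamma\bar DK+\bar\gamma DK).
\end{aligned}\tag{3.6}
$$

The $\lambda^2$ terms cancel, leaving

$$
\tfrac12(\tilde\Sigma,\tilde\Sigma)_t-\alpha E\partial_t\tilde\Sigma+\gamma\bar D_tK+\bar\gamma D_tK
=\tfrac12(\Sigma,\Sigma)-E\Sigma'+\gamma\bar DK+\bar\gamma DK. \tag{3.7}
$$

Setting $\alpha=1$ in (3.3)–(3.7) gives the first consequence. *If $(\Sigma,K)$ solves (2.10), then so does $(\tilde\Sigma,K)$, with the new dilaton $t=\varphi+g(K)$. The function $g$ is arbitrary, and strictness is preserved.*

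### 3.2 The Mass as a Variable

Suppose $w'\ne0$. Take $\alpha=0$ and $g(K)=K$, and rename $t$ as $M$. Write

$$
\varphi=S(M,y,\chi,\bar\chi),\qquad \tilde\Sigma=\Pi=\Gamma+U.
$$

Thus $S$ is the dilaton at a horizon of mass $M$. In the rest of this chapter, all operations are performed at fixed $M$.

By (3.3)–(3.7), the system (2.10) is equivalent to

$$
D\Pi=\bar D\Pi=0,\qquad (\Pi,\Pi)=0,\qquad (\Pi,S)=-E,\qquad \partial_M\Pi=-D\bar DS. \tag{3.8}
$$

The action is recovered by solving $\varphi=S$ for $M=K$ and substituting into

$$
\Xi=U-K'\,(e+DS)(\bar e-\bar DS). \tag{3.9}
$$

### 3.3 Integration

Consider strict algebras with $p=q=N$. A numerical subscript denotes the degree in the dilatini. Thus $U_0=\psi z\bar\psi$ for a matrix $z$, and $S_0$ is the inverse function of $w$ at fixed $y$.

We prescribe an invariant $S_0(M,y)$ on the product of an interval and an invariant open set. We also prescribe an invariant initial value $U(M_0)$, with $z$ invertible, obeying the first two conditions in (3.8). Put

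$$
T=\tfrac12(\Pi,\Pi),\qquad R=(\Pi,S)+E.
$$

By invariance, neither contains $A^m$. The only part of $(\Pi,\cdot)$ that lowers the degree is

$$
d_0=(z\bar\psi)_i\frac{\partial}{\partial\chi_i}+(\psi z)_a\frac{\partial}{\partial\bar\chi_a}. \tag{3.10}
$$

Let $\kappa$ be the odd derivation with $\kappa(z\bar\psi)=\chi$ and $\kappa(\psi z)=\bar\chi$ that annihilates the scalars. Then $d_0\kappa+\kappa d_0$ counts dilatini plus gravitini.

We first impose only

$$
\kappa R=0,\qquad \partial_MU=-D\bar DS.
$$

The first equation fixes $S_{2n+2}$ in terms of $U_0,\dots,U_{2n}$ and $S_0,\dots,S_{2n}$. The second preserves $DU=\bar DU=0$. Both respect invariance. Since $D\bar DE=0$ and $(\Pi,E)=0$, we also have

$$
\partial_MT=-D\bar DR,\qquad (\Pi,R)=(T,S). \tag{3.11}
$$

At lowest degree we get an ordinary differential equation for $z$ at each $y$, with $S_2=\chi(\partial_Mz)\bar\chi$. The bracket $(T,S)$ has no term of degree zero, so $d_0R_1=0$. Together with $\kappa R_1=0$, this gives $R_1=0$. The equation $DR_1=0$ then reads $\partial_M(zz^T)=1$. Hence $z$ stays finite and invertible as long as

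$$
zz^T(M_0)+M-M_0>0. \tag{3.12}
$$

For $n\ge1$, $U_{2n}$ enters $S_{2n+2}$ only through $(U_{2n},S_2)$, which contains no $y$ derivative. So $U_{2n}$ obeys a linear ordinary differential equation whose coefficients are already known. It has a unique smooth solution throughout (3.12). The recursion ends because the dilatini are nilpotent.

It remains to show that $T=R=0$. Suppose $T$ vanishes below degree $2n-1$ and $R$ vanishes below degree $2n+1$. Then (3.11) and $\kappa R=0$ give

$$
(2n+2)R_{2n+1}=\kappa(T_{2n-1},S_2),\qquad \partial_MT_{2n-1}=-D\bar DR_{2n+1}.
$$

This is a homogeneous linear equation for $T_{2n-1}$ with zero initial value. So $T_{2n-1}=R_{2n+1}=0$, which completes the induction.

*The data $S_0$ and $U(M_0)$ therefore determine exactly one strict solution of (3.8) on the region (3.12).*

If $\bar\tau_m=\tau_m$, any nonzero constant multiple of $\psi\cdot\bar\psi$ is an admissible initial value. *Hence every invariant $w(\varphi,y)$ has, locally where $w'\neq0$, a strict $(N,N)$ extension, with the gravitini in any orthogonal representation of $G$.*

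Even for $N=2$ this enlarges the family of Ref. [7], in which $w$ is the squared modulus of a holomorphic function. The ansatz used there omits dilatino bilinears in the charged components of $\{Q,\bar Q\}$.

## 4. Generic Extended Dilaton Supergravity

In this chapter $G$ is trivial, as in Ref. [1]. The dilaton ranges over an interval, and $p+q\ge1$.

### 4.1 Necessary Conditions

Take any torsion-free algebra. Lorentz invariance and (2.7c) fix the lowest terms in the dilatini:

$$
Z_0=\psi z\bar\psi,\qquad V_1=\chi z'\bar\psi,\qquad \bar V_1=-\psi z'\bar\chi,\qquad f_0=w',
$$

where $z(\varphi)$ is a $p\times q$ matrix. The lowest terms of (2.7d) and (2.7b) are then

$$
(z^Tz)'=w'\,1_q,\qquad (zz^T)'=w'\,1_p, \tag{4.1}
$$

$$
d_0Z_2-E\,\psi z'\bar\psi+\gamma\,\chi z'\bar\psi-\bar\gamma\,\psi z'\bar\chi=0. \tag{4.2}
$$

The traces of (4.1) give $(p-q)w'=0$. So $p=q=N$ unless $w$ is constant. Moreover, $Nw$ differs from $\operatorname{tr}zz^T$ by a constant, so $w$ is bounded below.

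### 4.2 The Action

Conversely, let $w$ be bounded below, and choose constants $c_1,\dots,c_N$ with $w+c_k>0$. Direct substitution shows that (3.8) is solved by

$$
U=\sum_k\sqrt{M+c_k}\;\psi^k\bar\psi^k,\qquad S=S_0(M)-\sum_k\frac{\bar\chi_k\chi_k}{2\sqrt{M+c_k}} . \tag{4.3}
$$

Returning to the dilaton, $K$ is determined by

$$
K=w\Big(\varphi+\sum_k\frac{\bar\chi_k\chi_k}{2z_k}\Big),\qquad z_k=\sqrt{K+c_k}. \tag{4.4}
$$

Iteration from $K=w(\varphi)$ solves this exactly in $N$ steps. Equation (3.9) becomes

$$
\Xi=\sum_kz_k\psi^k\bar\psi^k-K'\Big(e+\sum_k\frac{\bar\chi_k\psi^k}{2z_k}\Big)\Big(\bar e+\sum_l\frac{\chi_l\bar\psi^l}{2z_l}\Big). \tag{4.5}
$$

The derivation assumed $w'\ne0$, but the result does not need it. Each coefficient of $(W,W)$ is a fixed polynomial in $w',w'',\dots$ and $(w+c_k)^{\pm1/2}$. It vanishes for all values of these variables with $w'\ne0$, so it vanishes at $w'=0$ too.

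Combining this with section 4.1, we obtain the criterion. *A nonconstant $w$ has a smooth torsion-free $(p,q)$ extension if and only if $p=q$ and $w$ is bounded below. In that case (4.4) and (4.5) give a strict extension for every $N$.*

As a check, take $N=1$ and $w+c_1=u^2$. Then $K=u^2-c_1+u'\bar\chi\chi$, the quartic terms in (4.5) cancel, and

$$
\Xi=u\psi\bar\psi-u'(e\chi\bar\psi-\bar e\bar\chi\psi)-(2uu'+u''\bar\chi\chi)\,e\bar e .
$$

This is the theory of Refs. [1,4] with prepotential $u$.

### 4.3 Uniqueness

We first show that every strict algebra satisfies (2.8) and (2.10). The $\psi^3$ and $\bar\psi^3$ terms of (2.7b) show that $V$ contains only $\bar\psi$, and $\bar V$ only $\psi$. By (2.7c), $V+\bar V$ is closed under $D+\bar D$, and its $\varphi$ derivative is $(D+\bar D)f$. The Poincaré lemma then gives (2.8).

By (2.7d) and (2.9), $\delta K$ is annihilated by $D$ and $\bar D$. Its $\psi$ component is therefore independent of $\bar\chi$, and its $\bar\psi$ component is independent of $\chi$. Lorentz invariance leaves only the terms of degree one:

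$$
\delta K=\chi\big(z'z^T-\tfrac12w'\big)\psi-\bar\chi\big(z'^Tz-\tfrac12w'\big)\bar\psi .
$$

Take the part of (4.2) linear in $\chi$, and substitute $\bar\psi=z^T\psi$. Its first term becomes $\bar DZ_2=0$. What remains is

$$
(\psi\cdot\psi)\,z'z^T\psi=(\psi z'z^T\psi)\,\psi .
$$

Every vector is thus an eigenvector of $z'z^T$, and (4.1) gives $z'z^T=\frac12w'$. The barred argument is the same. Hence $\delta K=0$.

Now restrict to an interval on which $w'\ne0$. There $z$ is invertible, so section 3.3 applies. The algebra is fixed by $w$ and the finitely many constants in $U(M_0)$.

By constant rotations of $\chi$ and $\bar\chi$, we arrange $z(M_0)=\operatorname{diag}(z_k)$ with $z_k>0$. Suppose $U(M_0)$ has terms of positive degree, and let $U_{ia}\psi^i\bar\psi^a$ be the lowest. It is annihilated by $D$ and $\bar D$. By $(U,U)=0$, it is also annihilated by each of the two terms in $d_0$. Define

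$$
Y_{jbia}=\frac{\partial^2U_{ia}}{\partial\chi_j\,\partial\bar\chi_b}.
$$

These four conditions imply that $Y_{jbia}/z_a$ is totally antisymmetric in $j,i,a$, and that $Y_{jbia}/z_i$ is totally antisymmetric in $b,i,a$.

Exchanging $i$ and $a$ in both ways shows that a nonzero component needs $i\ne a$ and $z_i=z_a$. The two sets of exchanges generate all permutations of the four indices. So a nonzero component needs four distinct indices with equal $z_k$. If there are none, then $Y=0$. This forces $U_{ia}=0$, since each of its monomials contains both $\chi$ and $\bar\chi$.

*Thus, where $w'\neq0$, every strict algebra is (4.5) up to constant rotations, provided no four singular values of $z$ coincide. For $N\le3$ there is no exception.*

### 4.4 $R^2$ Gravity with Dynamical Torsion

Bosonic torsion can be introduced by a Weyl rescaling, as in Ref. [6]. Multiply $\phi,\bar\phi$ by $\Omega(\varphi)>0$, and the dilatini by $\Omega^{1/2}$. The bosonic part of $f$ becomes

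$$
\Omega^2w'+(\ln\Omega^2)'\,\phi\bar\phi .
$$

The Katanaev–Volovich model [15,1] has $f=a\varphi^2+b\,\phi\bar\phi+c$. It corresponds to $\Omega^2=e^{b\varphi}$ and $w'=e^{-b\varphi}(a\varphi^2+c)$.

For $b\ne0$, this $w$ is bounded on at least one side. If it is bounded below, (4.5) gives an $(N,N)$ extension that is regular for all real $\varphi$. Otherwise we apply (4.5) to $-w$ and reverse the signs of $\bar\phi$ and $\bar e$. This gives a regular extension with the opposite sign of $\{\bar Q,\bar Q\}$.

## 5. Nonlinear Deformations of Extended JT Supergravity

A solution with constant dilaton sits at a zero of $w'$, and its curvature is proportional to $w''$. It preserves all supersymmetries if $z=0$. This chapter constructs theories that are regular at such an AdS$_2$ vacuum.

### 5.1 The Linear Algebras

For $N\ge2$, gauge fields are necessary. Without them, (4.2) at $z=0$ gives

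$$
(\psi\cdot\psi)\,\chi z'\bar\psi=(\chi\cdot\psi)\,\psi z'\bar\psi .
$$

Taking $\chi$ orthogonal to $\psi$ forces $z'=0$. Then $w''=0$ by (4.1).

We therefore take $\bar\tau_m=\tau_m$, and suppose that an invariant symmetric tensor $\eta^{mn}$ obeys

$$
4\eta^{mn}(a\tau_mb)(b\tau_nc)=(a\cdot b)(b\cdot c)-(b\cdot b)(a\cdot c) \tag{5.1}
$$

for all $a,b,c\in\mathbb R^N$. Put $y^2=\eta^{mn}y_my_n$ and $\hat y=-2\eta^{mn}y_m\tau_n$. Then

$$
Z=\psi(\varphi+\hat y)\bar\psi,\qquad K=\varphi^2+y^2+\bar\chi\cdot\chi \tag{5.2}
$$

solves (2.10). The first two equations are immediate. The third follows from

$$
(\Gamma,K)=\chi\hat y\psi+\bar\chi\hat y\bar\psi=2\varphi E-(Z,K).
$$

In the fourth, $\frac12(\Sigma,\Sigma)=2\eta^{mn}\rho_m\,\psi\tau_n\bar\psi$, and the terms in $\chi$ and in $\bar\chi$ each vanish by (5.1).

Condition (5.1) is the Jacobi identity of a superalgebra whose even part is $sl(2)\oplus\operatorname{Lie}G$ and whose odd part consists of $N$ doublets. It holds for each algebra on the standard list [16]:

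$$
osp(N|2),\quad su(1,1|n),\quad psu(1,1|2),\quad osp(4^*|2n),\quad D(2,1;\alpha),\quad G(3),\quad F(4).
$$

The theories (5.2) are the corresponding JT supergravities.

### 5.2 The Deformed Action

We apply section 3.1 to (5.2), with $\alpha=1$ and $g(0)=0$. Call the old dilaton $x$ and the new one $\varphi$, so that

$$
\varphi=x+g(K),\qquad K=x^2+y^2+\bar\chi\cdot\chi .
$$

The result is

$$
\Xi=\psi(x+\hat y)\bar\psi-\frac{2x\,e\bar e+e\,\chi\cdot\bar\psi-\bar e\,\bar\chi\cdot\psi-\dot g(K)\,(\bar\chi\cdot\psi)(\chi\cdot\bar\psi)}{1+2x\,\dot g(K)} . \tag{5.3}
$$

The denominator equals one at the vacuum, and the linear part of (5.3) is the undeformed theory. *Thus every JT supergravity on the list has a strict nonlinear deformation, containing an arbitrary smooth function and regular at the supersymmetric vacuum.*

The bosonic potential is determined by

$$
\varphi=g(w)\pm\sqrt{w-y^2}. \tag{5.4}
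$$

For example, $psu(1,1|2)$ has $G=SU(2)$ and $\eta^{mn}=\delta^{mn}$, with $y$ the angular momentum. A Kerr–Newman black hole of mass $\mu$ and charge $\mathcal Q$ has entropy

$$
2\pi\Big(\mu^2-\tfrac12\mathcal Q^2+\sqrt{\mu^4-\mu^2\mathcal Q^2-y^2}\Big).
$$

Set $M=\mu^2(\mu^2-\mathcal Q^2)$ and $g(M)=\sqrt{M+\mathcal Q^4/4}-\mathcal Q^2/2$. By (5.4), this entropy equals $\pi\mathcal Q^2+2\pi\varphi$ at the outer horizon $w=M$. One of our $N=4$ theories therefore reproduces the full Kerr–Newman entropy formula. We do not claim that it is a truncation of four-dimensional supergravity.

### 5.3 Arbitrary Potentials for $N\le4$

The family (5.4) does not contain every Taylor series $w=\varphi^2+O(\varphi^3)$. For $N\le4$ we now obtain all of them. We first produce the bosonic potential by a change of variables of the type used in Ref. [13], and then restore (1.1) order by order.

Write $w=u^2$ with $u=\varphi+\cdots$, and split the inverse series $\varphi(u)$ into even and odd parts. This gives $(\varphi-g(w))^2=F(w)$, with $g(0)=0$ and $F(M)=M+\cdots$. Extend $w$ to $y\ne0$ by

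$$
(\varphi-g(w))^2+y^2=F(w). \tag{5.5}
$$

In the linear theory, with dilaton $x$, define a central element $M$ by $F(M)=K-\phi\bar\phi$. Take $\varphi=x+g(M)$ as the new dilaton, and multiply $\bar\phi$ by

$$
\frac{w(\varphi,y)-M}{(\varphi-g(M))^2+y^2-F(M)} .
$$

By (5.5), this factor is a power series with constant term one.

Since $M$ is central and the factor is invariant, the couplings of $\omega$ and $A^m$ are unchanged. The bosonic part of $M$ is now $w-\phi\bar\phi$, so the bosonic part of $\Xi$ is $-w'e\bar e$. The only defect is that the fermionic terms of $\Xi$ depend on $\phi,\bar\phi$.

Expand $W=W^{(1)}+\Xi^{(2)}+\Xi^{(3)}+\cdots$ by total order in the scalars. Suppose the defect is absent below order $s$. The Jacobi identity then shows that $(W^{(1)},\Xi^{(s)})$ is independent of $\phi,\bar\phi$. The part of $(W^{(1)},\cdot)$ that raises the degree in $\phi,\bar\phi$ is

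$$
d_\phi=\phi\mathcal D+\bar\phi\bar{\mathcal D},\qquad \mathcal D=D-e\partial_\varphi,\qquad \bar{\mathcal D}=\bar D+\bar e\partial_\varphi .
$$

Let $X$ be the part of $\Xi^{(s)}$ of highest degree $r\ge1$ in $\phi,\bar\phi$. Then $d_\phi X=0$. We show that $X=d_\phi Y$ for some $Y$.

The operator $d_\phi$ preserves the number $n$ of fields $\chi,\psi$ and the number $\bar n$ of fields $\bar\chi,\bar\psi$. We may therefore fix both. They are not both zero, and by symmetry we take $\bar n>0$. The operator $\kappa_-=\bar n^{-1}\bar\chi\cdot\partial/\partial\bar\psi$ satisfies

$$
\{\kappa_-,\bar{\mathcal D}\}=1,\qquad \{\kappa_-,\mathcal D\}=0 .
$$

If $n>0$, there is a similar operator $\kappa_+$ for $\mathcal D$.

Write $X=\sum_j\phi^{r-j}\bar\phi^jX_j$. The coefficient with the largest $j$ obeys $\bar{\mathcal D}X_j=0$. If $j\geq1$, subtracting $d_\phi(\phi^{r-j}\bar\phi^{j-1}\kappa_-X_j)$ removes it. Repeating this, we reach $X=\phi^r\xi$ with $\mathcal D\xi=\bar{\mathcal D}\xi=0$.

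It now suffices to find $\zeta$ with $\mathcal D\zeta=\xi$ and $\bar{\mathcal D}\zeta=0$, for then $X=d_\phi(\phi^{r-1}\zeta)$. If $n>0$, take $\zeta=\kappa_+\xi$.

If $n=0$, consider the one-form $\kappa_-\xi$, which has Lorentz weight $-r-1\le-2$. A component along $\bar\psi$ or $\bar e$ would need at least five factors of $\bar\chi$. This is impossible for $N\le4$. Hence $\kappa_-\xi=ev$ for a function $v$, and

$$
\xi=\bar{\mathcal D}(ev)=\mathcal D\zeta,\qquad \zeta=\bar{\mathcal D}\int_0^\varphi v\,d\varphi .
$$

The resulting $Y$ is invariant, linear in the one-forms, of order $s$, and free of $\omega$ and $A^m$. The change of variables $W\to e^{(Y,\cdot)}W$ replaces $\Xi^{(s)}$ by $\Xi^{(s)}-(W^{(1)},Y)$, and so lowers $r$. It preserves the lower orders and the couplings of $\omega$ and $A^m$. It also preserves the bosonic terms, because every term of $Y$ contains at least two fermions. After finitely many steps, $\Xi^{(s)}$ is independent of $\phi,\bar\phi$, and we proceed to order $s+1$.

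*Hence, for $N\le4$, every formal series $w=\varphi^2+O(\varphi^3)$ is realized at $y=0$ by a torsion-free formal deformation of (5.2).* This covers $osp(3|2)$, $psu(1,1|2)$ and $D(2,1;\alpha)$.

## 6. Conclusion

We have extended the nonlinear gauge theory of generic dilaton supergravity from $N\le2$ to all $N$, keeping the standard torsion constraint.

Chapter 3 integrated the Jacobi identity for any gauged R-symmetry. Chapter 4 determined exactly which potentials have a $(p,q)$ extension, gave the action (4.5), and showed that it is generically the only strict one. Chapter 5 gave the nonlinear deformation (5.3) of each extended JT supergravity on the standard list, and reached every potential near the vacuum for $N\le4$.

Three points remain open. We have not listed the initial data of section 4.3 when four singular values coincide. We have not shown that the series of section 5.3 converge, or that they can be made strict. For $N>4$, we do not know whether potentials outside the family (5.4) admit a fully supersymmetric vacuum.

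Our analysis is classical. The actions (5.3) provide a starting point for carrying the study of deformed black holes and their indices [10] beyond $N=2$.
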